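# A short proof of Winter's theorem on the decomposition rank of subhomogeneous C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter proved that the decomposition rank of a separable subhomogeneous C\*-algebra is the largest covering dimension of its spaces of irreducible representations of fixed dimension. We give a short proof. The upper bound rests on one elementary lemma: an order zero map can absorb orthogonal central functions with small supports in a homogeneous ideal, at the cost of adding one matrix block to its domain for each function. The lower bound is proved directly from the definition.

## 1. Introduction

All C\*-algebras are separable. A C\*-algebra is *subhomogeneous* if the dimensions of its irreducible representations have a finite upper bound, and *$r$-homogeneous* if they all equal $r$. We write $\operatorname{Prim}_kA$ for the space of kernels of $k$-dimensional irreducible representations, and $\dim$ for covering dimension.

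A *recursive subhomogeneous* algebra is obtained from a matrix algebra by finitely many unital pullbacks $B\oplus_{C(X,M_r)}C(\Omega,M_r)$, with $X$ closed in a compact Hausdorff space $\Omega$. Its *topological dimension* is the least value of $\max\dim\Omega$ over all such presentations [P].

**Theorem 1** (Winter [W, Theorem 1.6]). *Let $A\neq0$ be a separable subhomogeneous C\*-algebra. Then*
$$\operatorname{dr}A=\max_k\,\dim\operatorname{Prim}_kA .$$
*If $A$ is unital and $n\ge 0$ is an integer, then $\operatorname{dr}A=n$ if and only if $A$ is recursive subhomogeneous of topological dimension $n$.*

The value $\infty$ is allowed in the formula. Our proof also gives the known fact that the nuclear dimension $\dim_{\rm nuc}A$ has the same value.

**Previous work.** Kirchberg and Winter introduced decomposition rank and computed it for continuous trace algebras [KW, 3.12]. Phillips characterized the recursive subhomogeneous algebras of finite topological dimension [P], which reduces the second assertion of Theorem 1 to the first. The difficult part is the upper bound on $\operatorname{dr}A$. The only proof of it that I know is Winter's, and recent work still quotes the result from there (for example [GKM, Theorem 2.19]).

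That proof needs a lifting theorem for centres of bundles of matrix subalgebras [W, §3], a theory of piecewise commuting maps [W, §4], and a relative barycentric subdivision [W, §5]. These are combined in a five-step construction [W, §6].

**What is new.** Lemma 2 below replaces all three tools. As in [W], we add one homogeneous ideal at a time, lift $n+1$ order zero maps ("colours") from the quotient, and use their local spectral projections. Winter then writes the unit of a matrix fibre as a sum of orthogonal projections drawn from all the colours at once. This requires commutation relations between different colours, and afterwards a recolouring.

We treat each colour separately, and give the complement of its spectral projection a *new matrix block of the same colour*. No relation between different colours is needed, and nothing is recoloured. The argument uses neither a unit nor a pullback presentation. It also does not need the quotient to be subhomogeneous, so it yields $\operatorname{dr}A=\max\{\operatorname{dr}J,\operatorname{dr}A/J\}$ for a subhomogeneous ideal $J$ in an arbitrary $A$ (Corollary 5).

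In the commutative case, Lemma 2 resembles the saturated unions of Bell and Dranishnikov [BD]. Reusing colours in an extension is also the theme of [BW] and [EFS], which treat stable ideals by different methods. No result of [W] is used below.

## 2. Definitions and standard facts

The letters $F,F_j,G_t$ denote finite-dimensional C\*-algebras, possibly zero. We abbreviate "completely positive (contractive)" to c.p. (c.p.c.). A c.p. map has *order zero* if it sends orthogonal positive elements to orthogonal elements. We do not require it to be contractive.

By definition [KW], $\operatorname{dr}A\le n$ if for every finite $S\subset A$ and $\varepsilon>0$ there are c.p.c. maps $\psi_j:A\to F_j$ and order zero maps $\varphi_j:F_j\to A$, for $j=0,\dots,n$, such that
$$\Big\|\sum_j\varphi_j\psi_j(a)-a\Big\|<\varepsilon\quad(a\in S),\qquad \Big\|\sum_j\varphi_j(1)\Big\|\le1. \tag{1}$$
It suffices to consider sets $S$ of self-adjoint contractions. Weakening the second condition to $\|\varphi_j(1)\|\le1$ for each $j$ defines $\dim_{\rm nuc}A\le n$ [WZ2]. Thus $\dim_{\rm nuc}A\le\operatorname{dr}A$.

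We use four standard facts.

**(A) Structure of order zero maps** ([KW, 2.1], [WZ1]). If $\varphi:F\to A$ has order zero and $h=\varphi(1)$, then $\varphi=h\sigma(\cdot)$ for a $*$-homomorphism $\sigma:F\to A^{**}$ whose range commutes with $h$. If $F$ is a matrix algebra, it follows that $\|\varphi(x)\|=\|h\|\|x\|$. Conversely, the product of a $*$-homomorphism with a positive element commuting with its range has order zero.

**(B) Lifting** ([L, Theorems 10.1.11 and 10.2.1]; see [KW, 2.4]). Every order zero map $F\to A/J$ lifts to an order zero map $F\to A$.

**(C) Homogeneous ideals** ([F, Theorem 3.2], [D, §3.6]). Let $J$ be an $r$-homogeneous ideal of $A$. Then $U=\operatorname{Prim}J$ is second countable, locally compact and Hausdorff, and $J$ is the algebra of $C_0$-sections of a locally trivial $M_r$-bundle over $U$. Consequently:

- The scalar sections $C_0(U)\subset J$ are central in $A$. The functions $g\in C_c(U)$ with $0\le g\le1$ form an approximate unit for $J$.
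- Evaluation at $s\in U$ extends to a representation $a\mapsto a(s)$ of $A$. Every irreducible representation of $A$ either annihilates $J$ or is equivalent to one of these.
- Over a trivializing open set $V$, each $a\in A$ gives a bounded continuous function $V\to M_r$, and $C_0(V,M_r)\subset J$.

If $A$ is subhomogeneous, let $I_k$ be the common kernel of its irreducible representations of dimension at most $k$. Then
$$A=I_0\supset I_1\supset\dots\supset I_N=0 \tag{2}$$
for some $N$, and $I_{k-1}/I_k$ is a (possibly zero) $k$-homogeneous ideal of $A/I_k$ with primitive ideal space $\operatorname{Prim}_kA$.

**(D) Covering dimension.** Let $U$ be a separable metrizable space. If $\dim U\le n$, every finite open cover of $U$ has a finite open refinement that is a union of $n+1$ families of pairwise disjoint sets ([O]; see [KW, 1.6]). If $U$ is a countable union of closed sets of dimension at most $n$, then $\dim U\le n$ [HW, Theorem III.2].

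## 3. The absorption lemma

Let $S\subset A$ be a finite set of self-adjoint contractions. Call $h\in A_+$ an **$(S,\varepsilon)$-colour** if there are a c.p.c. map $\psi:A\to F$ and an order zero map $\varphi:F\to A$ with
$$\varphi(1)=h,\qquad \|\varphi\psi(a)-ha\|<\varepsilon\quad(a\in S).$$

**Lemma 2.** *Let $J$ be an $r$-homogeneous ideal of $A$, and put $U=\operatorname{Prim}J$. Let $0<\varepsilon<1$ and let $h$ be an $(S,\varepsilon^2)$-colour. Then the points $t\in U$ have open neighbourhoods $V_t$ with the following property. If $g_1,\dots,g_m\in C_0(U)$ are pairwise orthogonal positive contractions, each vanishing outside some $V_t$, then*
$$(h-\varepsilon)_++g_1+\dots+g_m$$
*is an $(S,3\varepsilon)$-colour.*

*Proof.* Take $F,\psi,\varphi$ for $h$, and put $d_a=\varphi\psi(a)-ha$. Thus $\|d_a\|<\varepsilon^2$ for $a\in S$. Let $f(\lambda)=(1-\varepsilon/\lambda)_+$, with $f(0)=0$, and set
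$$h_\varepsilon=(h-\varepsilon)_+=f(h)h,\qquad \varphi_\varepsilon=f(h)\varphi(\cdot).$$
By (A), $\varphi_\varepsilon$ has order zero. Moreover $\varphi_\varepsilon(1)=h_\varepsilon$ and
$$\|\varphi_\varepsilon\psi(a)-h_\varepsilon a\|=\|f(h)d_a\|<\varepsilon^2\qquad(a\in S). \tag{3}$$

*Step 1: the neighbourhoods.* Fix $t\in U$. The matrix $h(t)$ has finite spectrum, so we can choose $\mu\in(0,\varepsilon)$ outside this spectrum with $\|d_a\|<\mu\varepsilon$ for all $a\in S$. Let $V_t$ be a trivializing neighbourhood of $t$ on which $\mu$ is not an eigenvalue of $h(s)$.

For $s\in V_t$, let $q(s)$ be the spectral projection of $h(s)$ for $(\mu,\infty)$, and let $w(s)$ be the inverse of $h(s)q(s)$ in $q(s)M_rq(s)$. Both are continuous in $s$, and $\|w(s)\|\le1/\mu$. Applying (A) in the fibre at $s$, write $\varphi(x)(s)=h(s)\sigma_s(x)$. Then
$$\alpha_s(x):=w(s)\,\varphi(x)(s)=q(s)\sigma_s(x)$$
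defines a $*$-homomorphism $F\to M_r$ with $\alpha_s(1)=q(s)$. The first expression shows that it is continuous in $s$.

Put $p=1-q(t)$. Close projections are conjugate by a unitary depending continuously on them. So, after shrinking $V_t$, there are unitaries $u(s)\in M_r$, continuous in $s$, with $u(t)=1$ and $u(s)pu(s)^*=1-q(s)$. Define
$$G_t=pM_rp,\qquad \kappa_t:A\to G_t,\quad \kappa_t(a)=p\,a(t)\,p,$$
and
$$\theta^t_s:F\oplus G_t\to M_r,\qquad \theta^t_s(x,y)=\alpha_s(x)+u(s)\,y\,u(s)^* .$$
The map $\kappa_t$ is c.p.c., and $\theta_s^t$ is a unital $*$-homomorphism depending continuously on $s$. Since $\mu<\varepsilon$, we have $h_\varepsilon(s)q(s)=h_\varepsilon(s)$. Hence
$$h_\varepsilon(s)\,\theta^t_s(x,y)=\theta^t_s(x,y)\,h_\varepsilon(s)=\varphi_\varepsilon(x)(s). \tag{4}$$

For $a\in S$, the matrix
$$z=\alpha_t(\psi(a))-q(t)a(t)=w(t)d_a(t)$$
has norm less than $\varepsilon$. As $zp=-q(t)a(t)p$ and $a$ is self-adjoint,
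$$\theta^t_t(\psi(a),\kappa_t(a))-a(t)=z-p\,a(t)\,q(t)=z+(zp)^*.$$
This has norm less than $2\varepsilon$. Shrinking $V_t$ once more, we obtain
$$\|\theta^t_s(\psi(a),\kappa_t(a))-a(s)\|<2\varepsilon\qquad(s\in V_t,\ a\in S). \tag{5}$$

*Step 2: the new maps.* Suppose that $g_i$ vanishes outside $V_{t_i}$. Put $F'=F\oplus G_{t_1}\oplus\dots\oplus G_{t_m}$ and define
$$\psi'=(\psi,\kappa_{t_1},\dots,\kappa_{t_m}),\qquad
\varphi'(x,y_1,\dots,y_m)=\varphi_\varepsilon(x)+\sum_i g_i\,\theta^{t_i}(x,y_i).$$
The $i$-th summand is the function $s\mapsto g_i(s)\theta_s^{t_i}(x,y_i)$, which lies in $C_0(V_{t_i},M_r)\subset J$. Thus $\psi':A\to F'$ is c.p.c., $\varphi':F'\to A$ is c.p., and $\varphi'(1)=h_\varepsilon+\sum_i g_i$.

To see that $\varphi'$ has order zero, it suffices to check this in each irreducible representation $\pi$ of $A$. If $\pi$ annihilates every $g_i$, then $\pi\varphi'(x,y_1,\dots,y_m)=\pi\varphi_\varepsilon(x)$, which is an order zero map. Otherwise $\pi$ is evaluation at a point $s\in U$ where exactly one $g_i$ is nonzero. Then (4) gives
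$$\varphi'(x,y_1,\dots,y_m)(s)=\big(h_\varepsilon(s)+g_i(s)\big)\,\theta_s^{t_i}(x,y_i).$$
This is a $*$-homomorphism multiplied by a positive element commuting with its range, so it too has order zero.

Finally, for $a\in S$,
$$\varphi'\psi'(a)-\varphi'(1)a=\big(\varphi_\varepsilon\psi(a)-h_\varepsilon a\big)+\sum_i g_i\big(\theta^{t_i}(\psi(a),\kappa_{t_i}(a))-a\big).$$
By (3), (5) and $\sum_i g_i\le1$, its norm is less than $\varepsilon^2+2\varepsilon<3\varepsilon$. ∎

## 4. The upper bound

Say that $A$ has **property $(P_n)$** if, for every finite set $S$ of self-adjoint contractions and every $\varepsilon>0$, there are $(S,\varepsilon)$-colours $h_0,\dots,h_n$ whose sum $h$ satisfies
$$\|h\|<1+\varepsilon,\qquad \|ha-a\|<\varepsilon\quad(a\in S).$$

This property implies $\operatorname{dr}A\le n$. Indeed, the associated maps satisfy $\|\sum_j\varphi_j\psi_j(a)-a\|<(n+2)\varepsilon$ on $S$. Dividing each $\varphi_j$ by $1+\varepsilon$ gives (1) with tolerance $(n+3)\varepsilon$.

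**Proposition 3.** *Let $J$ be an $r$-homogeneous ideal of $A$ with $\dim\operatorname{Prim}J\le n$. If $A/J$ has $(P_n)$, then so does $A$.*

*Proof.* Let $\pi:A\to A/J$ be the quotient map and $U=\operatorname{Prim}J$. Fix $S$ and $0<\varepsilon<1$. Apply $(P_n)$ in $A/J$ to $(\pi(S),\varepsilon^2)$, obtaining maps $\bar\psi_j,\bar\varphi_j$. Put $\psi_j=\bar\psi_j\pi$, and use (B) to lift each $\bar\varphi_j$ to an order zero map $\varphi_j$. Write $h_j=\varphi_j(1)$ and $h=\sum_jh_j$.

The finitely many elements
$$\varphi_j\psi_j(a)-h_ja,\qquad ha-a,\qquad (h-1)_+\qquad(a\in S,\ 0\le j\le n)$$
have images of norm less than $\varepsilon^2$ in $A/J$. By (C), there is $g\in C_c(U)$ with $0\le g\le1$ such that each of them has norm less than $\varepsilon^2$ after multiplication by $1-g$. (We compute in the unitization if necessary.) Since $g$ is central, $(1-g)\varphi_j$ has order zero. So $(1-g)h_j$ is an $(S,\varepsilon^2)$-colour.

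Apply Lemma 2 to each of these $n+1$ colours, and let $V_t$ be the intersection of the resulting neighbourhoods of $t$. Finitely many $V_t$, together with $U\setminus\operatorname{supp}g$, cover $U$. Refine this cover as in (D), take a partition of unity subordinate to the refinement, and multiply it by $g$. This gives a finite decomposition
$$g=\sum_{j=0}^n\sum_i g_{j,i}$$
into positive contractions in $C_c(U)$. Each vanishes outside some $V_t$, and those with the same $j$ are pairwise orthogonal. By Lemma 2, the elements
$$h_j'=\big((1-g)h_j-\varepsilon\big)_++\sum_i g_{j,i}\qquad(j=0,\dots,n)$$
are $(S,3\varepsilon)$-colours.

Put $h'=\sum_jh_j'$ and $b=(1-g)h+g=1+(1-g)(h-1)$. Then
$$0\le b-h'\le(n+1)\varepsilon,\qquad b\le1+(1-g)(h-1)_+,\qquad ba-a=(1-g)(ha-a).$$
By the choice of $g$, it follows that $\|h'\|<1+\varepsilon^2$ and $\|h'a-a\|<(n+1)\varepsilon+\varepsilon^2$ for $a\in S$. Thus $h_0',\dots,h_n'$ meet the requirements of $(P_n)$ for $(S,(n+3)\varepsilon)$. As $\varepsilon$ was arbitrary, $A$ has $(P_n)$. ∎

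## 5. The lower bound

**Proposition 4.** *Let $K$ be a compact Hausdorff space and $\rho:A\to C(K,M_r)$ a surjective $*$-homomorphism. If $\dim_{\rm nuc}A\le n$, then $\dim K\le n$.*

*Proof.* Let $O_1,\dots,O_m$ be an open cover of $K$, with subordinate partition of unity $f_1,\dots,f_m$. Fix a rank one projection $e\in M_r$. Choose $a_i\in A_+$ with $\rho(a_i)=f_ie$, and put $a=\sum_i a_i$. Take maps $\psi_j,\varphi_j$, for $0\le j\le n$, approximating $a_1,\dots,a_m,a$ within $\varepsilon=1/(m(n+2))$.

Let $\beta$ run over the matrix blocks of $F_0\oplus\dots\oplus F_n$. Write $\psi_\beta,\varphi_\beta$ for the corresponding components, and put
$$T_\beta=\rho\varphi_\beta\psi_\beta,\qquad T=\sum_\beta T_\beta .$$
Then $\|T(a_i)-f_ie\|<\varepsilon$ and $\|T(a)-e\|<\varepsilon$. The maps $T_\beta$ belonging to distinct blocks of one $F_j$ have orthogonal ranges. Consider the open sets
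$$W_\beta=\{s\in K:\ \|T_\beta(a_i)(s)\|>\varepsilon\text{ for some }i\}.$$

*They cover $K$.* Given $s$, choose $i$ with $f_i(s)\ge1/m$. Then $\|T(a_i)(s)\|>1/m-\varepsilon=(n+1)\varepsilon$. So the contribution of some $F_j$ has norm greater than $\varepsilon$. By orthogonality, so does the contribution of one of its blocks.

*They refine $(O_i)$.* By (A),
$$\|T_\beta(a_i)(s)\|=\|\rho\varphi_\beta(1)(s)\|\,\|\psi_\beta(a_i)\|.$$
Given $\beta$, choose $i$ maximizing $\|\psi_\beta(a_i)\|$. For every $s\in W_\beta$ we then have $\|T(a_i)(s)\|\ge\|T_\beta(a_i)(s)\|>\varepsilon$, so $f_i(s)>0$. Hence $W_\beta\subset O_i$.

*Each point lies in at most $n+1$ of them.* Suppose $s\in W_\beta\cap W_\gamma$ for distinct blocks of one $F_j$. Then $T_\beta(a)(s)$ and $T_\gamma(a)(s)$ are orthogonal positive matrices of norm greater than $\varepsilon$. Their sum therefore has at least two eigenvalues greater than $\varepsilon$, counted with multiplicity. But this sum is dominated by $T(a)(s)\le e+\varepsilon1$, and $e+\varepsilon1$ has only one such eigenvalue. This contradicts the min–max principle. ∎

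## 6. Proof of Theorem 1

Put $d=\max_k\dim\operatorname{Prim}_kA$, and consider the ideals (2).

Suppose $d<\infty$. The zero algebra $A/I_0$ has $(P_d)$. Proposition 3 shows successively that $A/I_1,\dots,A/I_N=A$ have $(P_d)$. Hence $\operatorname{dr}A\le d$. This inequality is trivial if $d=\infty$.

Conversely, by (C), $\operatorname{Prim}_kA$ is a countable union of compact sets $K$, each contained in a trivializing open set for $I_{k-1}/I_k$. Evaluation over $K$ gives a $*$-homomorphism $A\to A/I_k\to C(K,M_k)$, which is surjective by Tietze's theorem. Proposition 4 and the sum theorem in (D) give $d\le\dim_{\rm nuc}A$. Therefore
$$d\le\dim_{\rm nuc}A\le\operatorname{dr}A\le d,$$
which proves the formula.

For the second assertion we use, exactly as [W] does, Phillips's characterization [P, Theorem 2.16]. It says that a separable unital C\*-algebra is recursive subhomogeneous of topological dimension at most $n$ if and only if it is subhomogeneous and $\dim\operatorname{Prim}_kA\le n$ for all $k$. For our unital $A$, the formula shows that this is equivalent to $\operatorname{dr}A\le n$. Taking the least such $n$ completes the proof. ∎

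## 7. Extensions by subhomogeneous ideals

The following consequence is not needed for Theorem 1.

**Corollary 5.** *If $J$ is a subhomogeneous ideal in a separable C\*-algebra $A$, then*
$$\operatorname{dr}A=\max\{\operatorname{dr}J,\ \operatorname{dr}A/J\}.$$

*Proof.* Decomposition rank does not increase on passing to ideals or quotients [KW, 3.3]. So it suffices to prove $\operatorname{dr}A\le n$ when the right-hand side is a finite number $n$.

First, $A/J$ has $(P_n)$, by the argument of [KW, 3.6]. Given a finite set $S\subset A/J$ of self-adjoint contractions, choose maps as in (1) for $\{a,a^2:a\in S\}$ with tolerance $\delta$. Put $\psi=\bigoplus_j\psi_j$, and let $\varphi=\sum_j\varphi_j$ on $\bigoplus_jF_j$. Both maps are c.p.c., so Kadison's inequality gives
$$0\le\varphi(\psi(a)^2)-(\varphi\psi(a))^2\le\varphi\psi(a^2)-(\varphi\psi(a))^2\le3\delta\qquad(a\in S).$$
Stinespring's theorem yields [KW, 3.5]
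$$\|\varphi(xy)-\varphi(x)\varphi(y)\|\le\|x\|\,\|\varphi(y^*y)-\varphi(y)^*\varphi(y)\|^{1/2}.$$
Hence $\|\varphi(x\psi(a))-\varphi(x)a\|\le\sqrt{3\delta}+\delta$ for every contraction $x$ and every $a\in S$. Taking $x=1_{F_j}$ and $x=1$, with $\delta$ small, proves $(P_n)$.

Now let $J=I_0\supset\dots\supset I_N=0$ be the series (2) for $J$. Its terms are ideals of $A$, and $\dim\operatorname{Prim}_kJ\le n$ by Theorem 1. Proposition 3 carries $(P_n)$ from $A/I_0=A/J$ to $A/I_N=A$. ∎
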